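\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\title{Rounding Toward the Sorted Potential:\\
Short Proofs of Sparsification for the\\ Nonlinear Directed Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier of a digraph $G$ is a reweighted subgraph that
approximates the energy
\[
  Q_G^+(x)=\sum_{(u,v)\in E}w_{uv}(x_u-x_v)_+^2
\]
to relative error $\varepsilon$ at every real potential $x$.  Yoshida
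recently proved, by a Gaussian-width argument, that every $n$-vertex
tournament has a spectral sparsifier with $\widetilde O(n/\varepsilon^3)$
arcs.  We give a short proof, with the explicit bound
$O(n\varepsilon^{-3}\log^4 n)$.  We compare the potential with its sorted
rearrangement and apply the mean value theorem.  The sample is then required
to satisfy only bounds on operator norms and on partial row and column sums,
all of which follow from the matrix Bernstein inequality.

We also show that the exponent $3$ is optimal, already for the transitive
tournament.  Finally, we give a self-contained proof of Yoshida's companion
theorem, that the worst-case sparsifier size for simple Eulerian digraphs is
$\widetilde\Theta(n^{3/2})$ for constant error.
\end{abstract}

\section{Introduction}

Directed cuts cannot be sparsified in general: if all arcs from one vertex
set to another are present and there are no others, then each arc is the only
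arc leaving some set~\cite{Cohen}.  Positive results therefore concern
special classes of digraphs.  Cen, Cheng, Panigrahi, and Sun~\cite{Cen}
studied digraphs with balanced cuts and raised the problem of preserving
\[
  Q_G^+(x):=\sum_{(u,v)\in E(G)}w_{uv}(x_u-x_v)_+^2,
  \qquad (t)_+:=\max\{t,0\},
\]
the energy of the nonlinear directed Laplacian~\cite{Yoshida16}.  Its values
at indicator vectors are the directed cut values.  A subgraph $H$ of $G$ with
new nonnegative weights is a \emph{$(1\pm\varepsilon)$-spectral sparsifier}
if
\[
  |Q_H^+(x)-Q_G^+(x)|\le\varepsilon Q_G^+(x)
  \qquad\forall x\in\R^{V(G)}.
\]
Let $\spn_\varepsilon(G)$ be the least number of arcs in such an $H$.

Yoshida~\cite{Yoshida26} showed that balance does not govern this quantity.
Tournaments, however unbalanced, have nearly linear sparsifiers, whereas
Eulerian digraphs may need $n^{3/2}$ arcs.  The tournament theorem is the
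harder of the two and occupies most of that paper.  Our main purpose is to
give it a short proof.

\subsection{Our results}

All input digraphs are unweighted and simple, with antiparallel arcs allowed.
We write $\TT_n$ for the transitive tournament on $[n]$, whose arcs are
$i\to j$ for $i<j$.

\paragraph{Tournaments: the upper bound.}
The first theorem is \cite[Theorem~1.3]{Yoshida26} with the polylogarithmic
factor made explicit.

\begin{theorem}[Upper bound for tournaments]\label{thm:main}
Let $T$ be a tournament on $n\ge2$ vertices and let $0<\varepsilon<1/2$.  Then
\[
  \spn_\varepsilon(T)
  =O\!\left(\min\left\{n^2,\ \frac{n\log^4(2n)}{\varepsilon^3}\right\}\right).
\]
\end{theorem}

\paragraph{Tournaments: optimality of the exponent.}
One might hope to reach the dependence $\varepsilon^{-2}$ familiar from
undirected graphs.  The next theorem, which to our knowledge is new, rules
this out.

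\begin{theorem}[Lower bound for transitive tournaments]\label{thm:lower}
For $n\ge2$ and $0<\varepsilon<1/2$,
\[
  \spn_\varepsilon(\TT_n)=\Omega\bigl(\min\{n^2,\ n/\varepsilon^3\}\bigr).
\]
\end{theorem}

\paragraph{Eulerian digraphs.}
We also reprove the other theorem of that paper,
\cite[Theorem~1.1]{Yoshida26}, in the following explicit form.

\begin{theorem}[Simple Eulerian digraphs]\label{thm:eulerian}
Fix $0<\varepsilon\le1/2$, and let $n\ge10$ and $3\le m\le n(n-1)$.  Among
simple Eulerian digraphs $G$ with $n$ vertices and at most $m$ arcs, isolated
vertices being permitted, the maximum of $\spn_\varepsilon(G)$ is
$O_\varepsilon(\min\{m,n^{3/2}\log n\})$ and $\Omega(\min\{m,n^{3/2}\})$.
\end{theorem}

The only substantial result that we use without proof is the matrix Bernstein
inequality.

\subsection{Technical overview}

We outline the proof of Theorem~\ref{thm:main}, beginning with $\TT_n$.  Keep
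the arc $i\to j$ with probability about $\rho/(j-i)$, and let $X$ be the
matrix of weight errors on the arcs with $D\le j-i<2D$.  Up to logarithms,
$\|X\|$ is at most $D/\sqrt\rho$.

A potential of zero energy is nondecreasing.  A potential $x$ of energy one
is nearly so: by moving it a Euclidean distance $O(r^{-1/2})$, we can place
each coordinate $x_i$ between the $(i-r)$th and $(i+r)$th smallest values of
$x$.  We use this rounding twice.

Rounding with $r=D/2$ gives a potential that does not drop along any arc of
length at least $D$, so the error $\sum X_{ij}(x_i-x_j)_+^2$ vanishes there.
The error at $x$ is thus at most $O(D^{-1/2})$ times the norm of a gradient.
To estimate the gradient we round again, with $r=\eta D$.  The level sets of
the rounded vector are initial intervals up to $O(\eta D)$ elements, so
partial sums of $X$ control its contribution.  The operator norm of $X$
controls the effect of the rounding.  Up to logarithms, the error is at most
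\[
  \frac1{\sqrt D}\left(\frac{\eta D}{\sqrt D}+\frac{\|X\|}{\sqrt{\eta D}}\right)
  \approx\eta+\frac1{\sqrt{\eta\rho}},
\]
and $\rho\approx\eta^{-3}$ makes it $O(\eta)$.

For an arbitrary tournament $T$, number the vertices by nonincreasing
outdegree.  A counting argument gives $Q^+_{\TT_n}\le8Q_T^+$.  The energy of
an arc pointing backward is an undirected term minus the energy of the
forward arc, so the transitive case and undirected sampling finish the proof.

\subsection{Relation to previous work}

We know of no proof of Theorem~\ref{thm:main} other than that
in~\cite{Yoshida26}.  We take from it the sampling probabilities, the
grouping of arcs by length, the outdegree order, and the treatment of backward
arcs by effective resistances~\cite{SS}.  The tradeoff displayed above also
appears there.  What changes is the analysis.  The original proof passes to a
Gaussian process, splits it over a tree of values and a family of vertex
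windows, and bounds the resulting bilinear forms through threshold energies,
a three-block averaging inequality, contraction, and moment estimates.  Three
deterministic lemmas (Lemmas~\ref{lem:sorting}--\ref{lem:band}) and a union
bound replace these steps.  In addition, Theorem~\ref{thm:domination}
replaces the routing argument of \cite[Theorem~5.2]{Yoshida26} and improves
its factor $O(\log n)$ to $8$.

Several ingredients have classical sources.  Lemma~\ref{lem:truncation} is
the logarithmic bound for triangular truncation of Kwapie\'n and
Pe{\l}czy\'nski~\cite{KP}; the binary expansion in its proof plays the part
of Yoshida's tree of values.  Lemma~\ref{lem:sorting} is a quadratic analogue
of the Diaconis--Graham comparison of displacement with inversions~\cite{DG}.
For indicator vectors, Theorem~\ref{thm:domination} follows, with constant
$2$, from the score inequalities of Brualdi and Shen~\cite{BS}.  The degree
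order was also used for feedback arc sets by Coppersmith, Fleischer, and
Rudra~\cite{CFR}.

For Theorem~\ref{thm:eulerian}, the removal of short cycles and the
lower-bound construction are Yoshida's.  His upper bound quotes the
sensitivity-sampling theorem of Munteanu and Omlor~\cite{MO} and the
short-cycle theorem of Huang, Ma, Shapira, Sudakov, and Yuster~\cite{HMSSY}.
We prove what is needed from each directly, using the perceptron covering
argument of Zhang~\cite{Zhang} and a count of walks in the manner of Alon,
Hoory, and Linial~\cite{AHL}.  This gives a worse dependence on $\varepsilon$
than the intermediate result \cite[Theorem~3.3]{Yoshida26}, which does not
affect the theorem for fixed $\varepsilon$.

Sparsification of the linear directed Laplacian~\cite{Cohen,PSZZ} is a
different problem, in which $Q_G^+$ need not be preserved.

\subsection{Organization}

Section~\ref{sec:sampling} records the concentration inequality.
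Sections~\ref{sec:transitive} and~\ref{sec:arbitrary} prove
Theorem~\ref{thm:main}.  Sections~\ref{sec:lower} and~\ref{sec:eulerian}
prove Theorems~\ref{thm:lower} and~\ref{thm:eulerian}, and are not needed for
Theorem~\ref{thm:main}.

\section{Independent Sampling and Effective Resistances}\label{sec:sampling}

This section sets up the sampling notation and states a standard consequence
of the matrix Bernstein inequality.  We write $\|\cdot\|$ for the Euclidean
norm and the operator norm.

To \emph{sample} arcs with probabilities $p_e\in(0,1]$ is to keep each arc $e$
independently with probability $p_e$ and give it weight $1/p_e$ if it is
kept.  Let $Y_e$ be its new weight minus one.  Then $Y_e\ge-1$ and
$\mathbb EY_e=0$, and $Y_e=0$ if $p_e=1$.

\begin{lemma}[Sampling positive semidefinite matrices]\label{lem:sampling}
Let $A_e$ be positive semidefinite $N\times N$ matrices with
$\|\sum_eA_e\|\le1$, let $\rho>0$, and suppose that
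$p_e\ge\min\{1,\rho\|A_e\|\}$ for all $e$.  Then, for $0<\delta\le1$,
\[
  \Prob\Bigl[\Bigl\|\sum_eY_eA_e\Bigr\|>\delta\Bigr]
  \le2N\exp(-\delta^2\rho/3).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~1.4]{Tropp}, independent centered symmetric $N\times N$
matrices $Z_e$ with $\|Z_e\|\le b$ and $\|\sum_e\mathbb EZ_e^2\|\le\sigma^2$
satisfy
$\Prob[\|\sum_eZ_e\|>\delta]\le2N\exp(-\delta^2/(2\sigma^2+2b\delta/3))$.
Take $Z_e=Y_eA_e$.  Either $Z_e=0$ or $\|A_e\|/p_e\le1/\rho$.  Hence
$\|Z_e\|\le1/\rho$ and $\mathbb EZ_e^2\preceq A_e/\rho$, and we may take
$b=\sigma^2=1/\rho$.
\end{proof}

For a digraph $F$ on $n$ vertices, define the undirected energy and Laplacian
by
\[
  K_F(x):=\sum_{(u,v)\in E(F)}(x_u-x_v)^2=x^\top L_Fx.
\]
For an arc $e=(u,v)$, put $a_e:=(L_F^\dagger)^{1/2}(\one_u-\one_v)$.  Its
\emph{effective resistance} is $r_e:=\|a_e\|^2>0$.  The matrix
$\sum_ea_ea_e^\top$ is the orthogonal projection onto the image of $L_F$, so
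$\sum_er_e\le n$.  Moreover, $y:=L_F^{1/2}x$ satisfies
\begin{equation}\label{eq:whiten}
  \langle a_e,y\rangle=x_u-x_v,\qquad\|y\|^2=K_F(x).
\end{equation}

\section{Sampling Transitive Tournaments by Rounding Twice}
\label{sec:transitive}

This section bounds the sampling error on an arbitrary set of arcs of
$\TT_n$ in terms of the energy of the whole of $\TT_n$.

\begin{theorem}[Sampling by arc length]\label{thm:transitive}
There is a universal constant $C$ with the following property.  Let
$\eta\in\{\frac12,\frac14,\frac18,\ldots\}$ and
$\rho\ge C\eta^{-3}\log^3(2n)$.  Sample a set $P$ of arcs of $\TT_n$ with
probabilities $p_{ij}\ge\min\{1,\rho/(j-i)\}$.  With probability at least
$7/8$,
\[
  \Bigl|\sum_{(i,j)\in P}Y_{ij}(x_i-x_j)_+^2\Bigr|
  \le144\,\eta\,Q^+_{\TT_n}(x)\qquad\forall x\in\R^n.
\]
\end{theorem}

We prove three deterministic lemmas first.  Probability enters only in
Section~\ref{sec:sum}.

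\subsection{Distance from the sorted potential}

Fix $x\in\R^n$ and let $s_1\le\cdots\le s_n$ be its coordinates in sorted
order.  Put $s_k=-\infty$ for $k<1$ and $s_k=+\infty$ for $k>n$.  For an
integer $r\ge1$, define
\[
  \cB_r:=\{y\in\R^n:s_{i-r}\le y_i\le s_{i+r}\text{ for all }i\},
  \qquad
  \Delta_r:=\dist(x,\cB_r).
\]
These boxes grow with $r$, and all contain $(s_1,\ldots,s_n)$.

\begin{lemma}[Energy controls the rounding distance]\label{lem:sorting}
We have $\sum_{r\in\{1,2,4,\ldots\}}r\Delta_r^2\le4Q^+_{\TT_n}(x)$.
\end{lemma}

\begin{proof}
Suppose $i+r\le n$.  At least $i+r$ coordinates of $x$ are at most $s_{i+r}$,
and at least $r$ of these have index greater than $i$.  So the $r$th smallest
of $x_{i+1},\ldots,x_n$ is at most $s_{i+r}$.  This gives the first of the
inequalities
\[
  \sum_{r\ge1}(x_i-s_{i+r})_+^2\le\sum_{j>i}(x_i-x_j)_+^2,
  \qquad
  \sum_{r\ge1}(s_{i-r}-x_i)_+^2\le\sum_{j<i}(x_j-x_i)_+^2,
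\]
and the second is symmetric.  Adding them and summing over $i$ gives
$\sum_{r\ge1}\Delta_r^2\le2Q^+_{\TT_n}(x)$.  Finally, $\Delta_r$ is
nonincreasing, so $r\Delta_r^2\le2\sum_{r/2<k\le r}\Delta_k^2$.
\end{proof}

\subsection{Triangular truncation}

Put $\tau:=\lceil\log_2(2n)\rceil$.  The next lemma lets us discard the arcs
along which a potential does not drop, at the cost of a factor $\tau$ in
operator norm.

\begin{lemma}[Truncation by an order~\cite{KP}]\label{lem:truncation}
For $X\in\R^{n\times n}$ and $a,b\in\R^n$, the matrix with entries
$X_{ij}\one[a_i>b_j]$ has norm at most $\tau\|X\|$.
\end{lemma}

\begin{proof}
Only the relative order of the numbers $a_i,b_j$ matters, so assume that they
are integers with $\tau$ binary digits.  Then $a_i>b_j$ exactly when, for a
necessarily unique string $\pi$ of length less than $\tau$, the number $a_i$
begins with $\pi1$ and $b_j$ begins with $\pi0$.  Each $\pi$ selects a
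submatrix of $X$.  Strings of the same length select submatrices with
disjoint rows and disjoint columns, whose sum therefore has norm at most
$\|X\|$.  There are $\tau$ lengths.
\end{proof}

\subsection{A deterministic bound for one range of lengths}

For a real matrix $X$, write $Q_X^+(x):=\sum_{i,j}X_{ij}(x_i-x_j)_+^2$.  The
following lemma is the main step of the proof.

\begin{lemma}[Error from partial sums and the operator norm]\label{lem:band}
Let $D$ be even and let $L$ be an integer with $1\le L\le D/2$.  Suppose that
$X\in\R^{n\times n}$ has the following properties.
\begin{enumerate}
\item[(i)] All entries are at least $-1$, and $X_{ij}=0$ unless $j-i\ge D$.
\item[(ii)] Every sum of consecutive entries of a row or a column lies in
$[-L,L]$.
\end{enumerate}
Then, for every $x\in\R^n$,
\[
  |Q_X^+(x)|\le4\Delta_{D/2}\bigl(3L\Delta_{D/2}+\tau\|X\|\Delta_L\bigr).
\]
\end{lemma}

\begin{proof}
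\emph{First rounding.}
Let $w$ be the point of $\cB_{D/2}$ nearest to $x$.  If $j-i\ge D$, then
$w_i\le s_{i+D/2}\le s_{j-D/2}\le w_j$.  Hence $Q_X^+(w)=0$.  The function
$Q_X^+$ is continuously differentiable, so there is a point $y$ on the
segment from $w$ to $x$ with
\[
  |Q_X^+(x)|=|\langle\nabla Q_X^+(y),x-w\rangle|
  \le\Delta_{D/2}\|\nabla Q_X^+(y)\|.
\]
Each $w_i$, and hence each $y_i$, lies between $x_i$ and $s_i$.  Therefore
\begin{equation}\label{eq:closer}
  \dist(y,\cB_r)\le\Delta_r\qquad\text{for every }r\ge1.
\end{equation}
We have $\nabla Q_X^+(y)=2g-2g'$, where
\[
  g_i:=\sum_jX_{ij}(y_i-y_j)_+,\qquad g'_j:=\sum_iX_{ij}(y_i-y_j)_+.
\]
Reversing the indices, negating the potentials, and transposing $X$ preserves
the hypotheses and \eqref{eq:closer}, and exchanges the roles of $g$ and $g'$.
It thus suffices to prove $\|g\|\le3L\Delta_{D/2}+\tau\|X\|\Delta_L$.

\emph{Second rounding.}
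Let $z$ be the point of $\cB_L$ nearest to $y$, and put
\[
  h_i:=\sum_jX_{ij}(y_i-z_j)_+
  =\int_{-\infty}^{y_i}\ \sum_{j:\,z_j\le t}X_{ij}\,dt.
\]
Fix $t$, and let $k$ be the number of coordinates of $x$ that are at most $t$.
Since $z\in\cB_L$, the following inclusions hold in $[n]$:
\[
  \{j:j\le k-L\}\subseteq\{j:z_j\le t\}\subseteq\{j:j\le k+L\}.
\]
The outer sets differ in at most $2L$ elements, and the entries of $X$ are at
least $-1$.  By (ii), comparison with the smaller set shows that the integrand
is at least $-3L$, and comparison with the larger set shows that it is at
most $3L$.  The integrand vanishes for $t<s_{i+D/2}$, because $X_{ij}\ne0$
implies $z_j\ge s_{j-L}\ge s_{i+D/2}$.  Thus $|h_i|\le3L(y_i-s_{i+D/2})_+$,
and \eqref{eq:closer} gives $\|h\|\le3L\Delta_{D/2}$.

\emph{The effect of the second rounding.}
Integrating the derivative of $(y_i-\cdot)_+$ between $y_j$ and $z_j$ gives
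\[
  g_i-h_i=\int_0^1\sum_jX_{ij}\,
     \one\bigl[y_i>y_j+\theta(z_j-y_j)\bigr]\,(z_j-y_j)\,d\theta.
\]
Apply Lemma~\ref{lem:truncation} for each $\theta$.  Together with
\eqref{eq:closer}, it yields
$\|g-h\|\le\tau\|X\|\|z-y\|\le\tau\|X\|\Delta_L$.
\end{proof}

\subsection{Summing over the ranges}\label{sec:sum}

It remains to check that the sampling errors meet the hypotheses of
Lemma~\ref{lem:band}.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
For each power of two $D<n$, let $P_D$ consist of the arcs of $P$ with
$D\le j-i<2D$.  Let $X^D$ have entries $Y_{ij}$ on $P_D$ and zero elsewhere.
On $P_D$ we have $p_{ij}\ge\min\{1,\rho/(2D)\}$.  In particular $X^D=0$ for
$D<1/\eta$, so we consider only $D\ge1/\eta$.  Put
\[
  L:=\eta D\in\{1,2,4,\ldots\},\qquad\delta:=\eta^{3/2}/\tau.
\]
Each row and column contains at most $D$ positions of $P_D$.  We use
Lemma~\ref{lem:sampling}, with $\rho/2$ in place of $\rho$, in two ways.

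First take $A_{ij}=v_{ij}v_{ij}^\top/(2D)$ for $(i,j)\in P_D$, where
$v_{ij}=(\one_i,\one_j)\in\R^{2n}$.  Then $\|A_{ij}\|=1/D$, and
$\|\sum A_{ij}\|\le1$ because
$\sum_{P_D}(a_i+b_j)^2\le2D(\|a\|^2+\|b\|^2)$.  The upper right block of
$\sum Y_{ij}A_{ij}$ is $X^D/(2D)$, so the lemma gives $\|X^D\|\le2\delta D$.
Second, take the scalars $A_{ij}=1/D$ on the positions of $P_D$ in an interval
of one row or column.  The lemma bounds the absolute value of the sum of those
entries by $\delta D\le L$.

These are $O(n^4)$ events in all, and each fails with probability at most
$4n\exp(-\delta^2\rho/6)$.  For large $C$, they hold simultaneously with
probability at least $7/8$.  In that case Lemma~\ref{lem:band} gives, for
every $x$,
\[
  |Q^+_{X^D}(x)|
  \le12\eta D\Delta_{D/2}^2+8\eta\sqrt{DL}\,\Delta_{D/2}\Delta_L
  \le16\eta D\Delta_{D/2}^2+4\eta L\Delta_L^2.
\]
As $D$ varies, each of $D/2$ and $L$ runs through distinct powers of two.  By
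Lemma~\ref{lem:sorting}, the sum over $D$ is at most
$(128+16)\eta\,Q^+_{\TT_n}(x)$.
\end{proof}

\section{Arbitrary Tournaments in Outdegree Order}\label{sec:arbitrary}

This section deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:transitive}.  Label the vertices of $T$ by $[n]$ so that the
outdegrees satisfy $d^+(1)\ge\cdots\ge d^+(n)$, and let $R:=\TT_n$ on the
same labels.

\subsection{Energy comparison with a constant factor}

We compare arc counts between level sets and then integrate.  Write
$e_G(A,B)$ for the number of arcs of $G$ with tail in $A$ and head in $B$.

\begin{theorem}[Comparison with the outdegree order]\label{thm:domination}
For every $x\in\R^n$, we have $Q_R^+(x)\le8Q_T^+(x)$.
\end{theorem}

\begin{proof}
We claim that whenever $A\subseteq S\subseteq[n]$ and
$B\subseteq\bar S:=[n]\setminus S$,
\begin{equation}\label{eq:count}
  e_R(A,B)\le2e_T(A,\bar S)+2e_T(S,B).
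\end{equation}
Let $u\to v$ be an arc of $R$ with $u\in A$ and $v\in B$.  In $T$, the vertex
$u$ is joined to $|S|-1$ vertices of $S$, and $v$ is joined to all $|S|$.  So
\[
  0\le d^+(u)-d^+(v)
  =\bigl[e_T(u,\bar S)-e_T(v,\bar S)\bigr]
   +\bigl[e_T(S,v)-e_T(S,u)\bigr]-1,
\]
and one of the brackets is positive.  Fix $u$, put $k=e_T(u,\bar S)$, and let
$Z$ be the set of $v\in\bar S$ for which the first bracket is positive.
Counting the arcs of $T$ inside $Z$ gives $\binom{|Z|}2\le(k-1)|Z|$, so
$|Z|\le2k$.  Likewise, for fixed $v$, at most $2e_T(S,v)$ vertices $u\in S$
make the second bracket positive.  This proves \eqref{eq:count}.

Apply \eqref{eq:count} with
\[
  A=\{i:x_i>t+h\},\qquad S=\{i:x_i>t\},\qquad B=\{i:x_i\le t-h\},
\]
and integrate over $t\in\R$ and $h>0$.  An arc $u\to v$ with
$d=(x_u-x_v)_+$ goes from $A$ to $B$ for a set of pairs $(t,h)$ of area
$\int_0^\infty(d-2h)_+\,dh=d^2/4$.  The corresponding areas for $(A,\bar S)$
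and for $(S,B)$ are both $d^2/2$.  Hence $Q_R^+(x)/4\le2Q_T^+(x)$.
\end{proof}

\subsection{Proof of the upper bound}

We now combine the two kinds of sampling probabilities, as
in~\cite{Yoshida26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Index the arcs of $T$ by the pairs $(i,j)$ with $i<j$.  Let $P_+$ contain the
pairs with $i\to j$ in $T$, and let $P_-$ contain the others.  Let $F$ be the
digraph with arc set $P_-$ and effective resistances $r_{ij}$, and put
$r_{ij}=0$ on $P_+$.  The identity
\begin{equation}\label{eq:flip}
  (x_j-x_i)_+^2=(x_i-x_j)^2-(x_i-x_j)_+^2
\end{equation}
and Theorem~\ref{thm:domination} give $K_F\le Q_T^++Q_R^+\le9Q_T^+$.

Let $\eta$ be the largest power of $1/2$ not exceeding $\varepsilon/2400$, and
put $\rho=C\eta^{-3}\log^3(2n)$ with $C$ large.  Obtain $H$ by sampling the
arcs of $T$ with probabilities
\[
  p_{ij}:=\min\left\{1,\ \frac{\rho}{j-i}+\rho r_{ij}\right\}.
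\]
By \eqref{eq:flip},
\[
  Q_H^+(x)-Q_T^+(x)
  =\sum_{P_+}Y_{ij}(x_i-x_j)_+^2
  -\sum_{P_-}Y_{ij}(x_i-x_j)_+^2
  +\sum_{P_-}Y_{ij}(x_i-x_j)^2.
\]
Theorem~\ref{thm:transitive} applies to each of the first two sums.
Lemma~\ref{lem:sampling} with $A_e=a_ea_e^\top$ and $\delta=\eta$, together
with \eqref{eq:whiten}, bounds the absolute value of the third by
$\eta K_F(x)$ for all $x$, with probability at least $7/8$.  So, with
probability at least $5/8$,
\[
  |Q_H^+(x)-Q_T^+(x)|\le288\eta Q_R^+(x)+\eta K_F(x)
  \le2313\eta Q_T^+(x)\le\varepsilon Q_T^+(x)
  \qquad\forall x.
\]
The expected number of arcs in $H$ is at most
$\rho n(2+\log n)=O(n\varepsilon^{-3}\log^4(2n))$.  With probability at least
$1/2$, the number is at most twice its expectation.  Some outcome therefore
has both properties.  The bound $n^2$ is attained by $H=T$.
\end{proof}

\section{A Matching Lower Bound for Transitive Tournaments}\label{sec:lower}

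This section shows that a sparsifier of $\TT_n$ cannot omit all arcs between
two large sets in opposite halves of the order.  We test it on four
potentials whose alternating sum of energies involves only those arcs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be a $(1\pm\varepsilon)$-spectral sparsifier of $\TT_n$.  Exchanging
two consecutive values of the potential $(1,\ldots,n)$ leaves a single arc
$i\to i+1$ with positive energy.  So $H$ has at least $n-1$ arcs, which
suffices if $\varepsilon>1/96$.

Assume $\varepsilon\le1/96$.  Put $N=\lfloor n/2\rfloor$,
$h=96\varepsilon N\le N$, $I=[N]$, and $J=\{N+1,\ldots,2N\}$.  For
$A\subseteq I$ and $B\subseteq J$, define $x=x^{A,B}$ by
\[
  x_i=3N\cdot\one[i\in A],\qquad
  x_{N+j}=j+h\cdot\one[N+j\notin B]\qquad(1\le i,j\le N).
\]
If $n$ is odd, put $x_n=3N$; the arcs at this vertex have no energy.  The arcs
with tail in $I$ contribute at most $18|A|N^3$ to $Q^+_{\TT_n}(x)$.  Those
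with tail in $J$ contribute at most $N\sum_{d\ge1}(h-d)_+^2\le Nh^3/3$.

Suppose that $H$ has no arc from $A$ to $B$ and that $|B|\ge N/2$.  In the
expression
\[
  Q^+(x^{A,B})-Q^+(x^{A,\varnothing})-Q^+(x^{\varnothing,B})
  +Q^+(x^{\varnothing,\varnothing}),
\]
every arc outside $A\times B$ cancels.  The expression is therefore zero for
$H$.  For $\TT_n$, an arc $i\to N+j$ in $A\times B$ contributes
$(3N-j)^2-(3N-j-h)^2\ge3Nh$.  The approximation guarantee at the four
potentials gives
\[
  144\varepsilon|A|N^3\le3Nh|A||B|
  \le4\varepsilon\bigl(18|A|N^3+Nh^3/3\bigr),
\]
and hence $|A|\le h^3/(54N^2)$.

Put $k=\lfloor h^3/(54N^2)\rfloor+1$, so that $k\le N$ and
$k=O(1+\varepsilon^3N)$.  We have shown that every $k$-element subset of $I$
sends more than $N/2$ arcs of $H$ into $J$.  There are at least $N/(2k)$
disjoint such subsets.  Thus $H$ has at least
$N^2/(4k)=\Omega(\min\{n^2,n/\varepsilon^3\})$ arcs.
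\end{proof}

\section{Simple Eulerian Digraphs}\label{sec:eulerian}

This section proves Theorem~\ref{thm:eulerian}.  We find short cycles by
counting walks, sparsify unions of short cycles by a union bound over level
sets, and then combine the two steps.

\subsection{Short cycles from counting walks}

The following is the short-cycle theorem of~\cite{HMSSY}, where the constant
is $6$.

\begin{lemma}[Short cycles]\label{lem:cycle}
A simple Eulerian digraph with $n$ vertices and $m\ge1$ arcs has a directed
cycle of length at most $5n^2/m$.
\end{lemma}

\begin{proof}
Let $k=\lfloor3n^2/m\rfloor+1$.  Choose $v_0$ with probability $d^+(v_0)/m$,
and follow $k$ uniformly random outgoing arcs.  As the digraph is Eulerian,
every vertex of the walk has the same distribution.  The entropy of this
distribution is $H_0=\log m-\mathbb E\log d^+(v_0)\le\log n$.  The entropy of
the walk is $H_0+k(\log m-H_0)\ge\log(n(m/n)^k)$, so there are at least
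$n(m/n)^k$ walks with $k$ arcs.

Suppose that no cycle has length at most $k+1$.  Each walk then visits $k+1$
distinct vertices, which induce an acyclic digraph.  Such a digraph has at
most one Hamiltonian path, so the walk is determined by its vertex set.  Thus
$n(m/n)^k\le\binom n{k+1}\le n(3n/k)^k$, contrary to $k>3n^2/m$.  Finally,
$k+1\le5n^2/m$.
\end{proof}

\subsection{Sampling when the undirected energy is dominated}

Since $\varepsilon$ is fixed in Theorem~\ref{thm:eulerian}, the following
weak form of the theorem of Munteanu and Omlor~\cite{MO} is enough.

\begin{lemma}[Sampling by level sets]\label{lem:levels}
Let $F$ be a simple digraph on $n$ vertices with $K_F\le\ell Q_F^+$, where
$\ell\ge1$.  For $0<\varepsilon\le1/2$,
\[
  \spn_\varepsilon(F)=O(n\ell\varepsilon^{-4}\Lambda^2),
  \qquad\Lambda:=\log(2n\ell/\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/10$, $\beta=\eta^3/(C\ell\Lambda)$, and
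$\rho=C\Lambda/(\eta\beta)$, with $C$ large.  Obtain $H$ by sampling with
$p_e=\min\{1,\rho r_e\}$.  For a set $S$ of arcs, write
$r(S)=\sum_{e\in S}r_e$ and $\hat r(S)=\sum_{e\in S}(1+Y_e)r_e$.  Let
$u_e=a_e/\|a_e\|$.  Let $\cS_k$ be the family of sets
$\{e:\langle u_e,\sigma\rangle>1/\eta\}$ in which $\sigma$ is a sum of $k$
vectors of the form $\pm u_f$, repetitions allowed.  Then
$\cS_0=\{\varnothing\}$ and $|\cS_k|\le(2n^2)^k$.

\emph{Choosing the sample.}
For $k\ge1$ and $S\in\cS_k$, put $b=r(S)+k\beta/\eta$.  Apply
Lemma~\ref{lem:sampling} to the scalars $r_e/b$, $e\in S$, with $\rho b$ in
place of $\rho$ and with $\delta=\eta$.  It shows that
\begin{equation}\label{eq:sets}
  |\hat r(S)-r(S)|\le\eta r(S)+k\beta
\end{equation}
fails with probability at most $2\exp(-Ck\Lambda/3)$.  These probabilities sum
to at most $1/4$.  By Markov's inequality, we can fix a sample for which
\eqref{eq:sets} always holds, $\hat r(E(F))\le4n$, and $H$ has at most
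$4\rho n$ arcs.

\emph{Approximating the level sets.}
If $Q_F^+(x)=0$, then $Q_H^+(x)=0$, so assume $Q_F^+(x)=1$.  Put
$y=L_F^{1/2}x$ and $S_t=\{e:\langle u_e,y\rangle>t\}$.  By
\eqref{eq:whiten}, we have $\|y\|^2\le\ell$ and
\[
  Q_F^+(x)=\int_0^\infty2t\,r(S_t)\,dt,\qquad
  Q_H^+(x)=\int_0^\infty2t\,\hat r(S_t)\,dt.
\]
Fix $t>0$ and start with $\sigma=0$.  As long as some $e$ has
$|\langle u_e,y-\eta t\sigma\rangle|>\eta t$, add $\pm u_e$ to $\sigma$,
using the sign of this inner product.  Each step decreases
$\|y-\eta t\sigma\|^2$ by more than $(\eta t)^2$, so the process stops after
$k\le\ell/(\eta t)^2$ steps.  The final $\sigma$ defines a set $S\in\cS_k$ with
$S_{(1+\eta)t}\subseteq S\subseteq S_{(1-\eta)t}$.  Put
$\phi(t)=\min\{4n,\beta\lfloor\ell/(\eta t)^2\rfloor\}$.  Then
\eqref{eq:sets} and the trivial bound $|\hat r(S)-r(S)|\le4n$ give
\[
  \hat r(S_{(1+\eta)t})\le(1+\eta)r(S_{(1-\eta)t})+\phi(t),\qquad
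  \hat r(S_{(1-\eta)t})\ge(1-\eta)r(S_{(1+\eta)t})-\phi(t).
\]
For large $C$,
\[
  \int_0^\infty2t\,\phi(t)\,dt
  \le\frac{\ell}{\eta^2}\int_0^1\min\{4n,\beta/v\}\,dv
  =\frac{\ell\beta}{\eta^2}\bigl(1+\log(4n/\beta)\bigr)\le\eta.
\]
Integrating the two inequalities against $2t\,dt$ therefore yields
\[
  \frac{Q_H^+(x)}{(1+\eta)^2}\le\frac{1+\eta}{(1-\eta)^2}+\eta,
  \qquad
  \frac{Q_H^+(x)}{(1-\eta)^2}\ge\frac{1-\eta}{(1+\eta)^2}-\eta.
\]
Since $\eta\le1/20$, it follows that $|Q_H^+(x)-1|\le10\eta=\varepsilon$.
\end{proof}

\subsection{Proof of the Eulerian theorem}

With these two lemmas in hand, the rest of the argument follows
\cite[Section~3]{Yoshida26}, with a simpler choice of parameters in the lower
bound.

\begin{proof}[Proof of Theorem~\ref{thm:eulerian}]
\emph{Upper bound.}
Put $M=n^{3/2}\log n$.  If $m\le M$, keep every arc.  Otherwise, use
Lemma~\ref{lem:cycle} to remove cycles of length at most $\ell:=5n^2/M$ until
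at most $M$ arcs remain; the remainder is Eulerian at every stage.  Let $F$ be
the union of the removed cycles.  The differences $d_i$ of a potential along
one such cycle sum to zero, and at most $\ell-1$ of them are positive.  Hence
\[
  \sum_i(-d_i)_+^2\le\Bigl(\sum_i(d_i)_+\Bigr)^2\le(\ell-1)\sum_i(d_i)_+^2,
\]
and so $K_F\le\ell Q_F^+$.  Sparsify $F$ by Lemma~\ref{lem:levels} and keep
the remainder.  The number of arcs is
$M+O_\varepsilon(n\ell\log^2n)=O_\varepsilon(n^{3/2}\log n)$.

\emph{Lower bound.}
For $m<10$, a directed triangle suffices.  Otherwise let $b$ be the largest
integer with $10b^2\le n$ and $10b^3\le m$, and put $k=10b$.  Take disjoint
sets $V_0,\ldots,V_{k-1}$ of size $b$, with all arcs from $V_r$ to
$V_{r+1\bmod k}$, and leave the other vertices isolated.  This Eulerian
digraph $G$ has $10b^3=\Omega(\min\{m,n^{3/2}\})$ arcs.

Let $H$ be a sparsifier, let $u\in V_0$, and let $Z$ be the set of $v\in V_1$
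for which $H$ omits $u\to v$.  Consider the potential equal to $1$ on
$\{u\}\cup V_1$, to $(k-r)/(k-2)$ on $V_r$ for $2\le r<k$, and to $0$
elsewhere.  Its energy in $G$ is some $\Gamma\le b^2/(k-2)\le b/8$.  Lowering
the potential to $0$ on $Z$ adds $|Z|$ to the energy in $G$ and nothing to the
energy in $H$.  Thus $(1-\varepsilon)(\Gamma+|Z|)\le(1+\varepsilon)\Gamma$,
so $|Z|\le2\Gamma\le b/4$.  The same holds for each vertex of each layer, and
$H$ keeps at least three quarters of the arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
N.~Alon, S.~Hoory, and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs Combin.}, 18:53--57, 2002.

\bibitem{BS}
R.~A. Brualdi and J.~Shen.
Landau's inequalities for tournament scores and a short proof of a theorem on
transitive sub-tournaments.
\emph{J. Graph Theory}, 38:244--254, 2001.

\bibitem{Cen}
R.~Cen, Y.~Cheng, D.~Panigrahi, and K.~Sun.
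Sparsification of directed graphs via cut balance.
In \emph{ICALP}, 2021.  arXiv:2006.01975.

\bibitem{Cohen}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and
A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives
for directed graphs.
In \emph{STOC}, 2017.

\bibitem{CFR}
D.~Coppersmith, L.~Fleischer, and A.~Rudra.
Ordering by weighted number of wins gives a good ranking for weighted
tournaments.
In \emph{SODA}, 2006.

\bibitem{DG}
P.~Diaconis and R.~L. Graham.
Spearman's footrule as a measure of disarray.
\emph{J. Roy. Statist. Soc. Ser. B}, 39:262--268, 1977.

\bibitem{HMSSY}
H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov, and R.~Yuster.
Large feedback arc sets, high minimum degree subgraphs, and long cycles in
Eulerian digraphs.
\emph{Combin. Probab. Comput.}, 22:859--873, 2013.  arXiv:1202.2602.

\bibitem{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski.
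The main triangle projection in matrix spaces and its applications.
\emph{Studia Math.}, 34:43--68, 1970.

\bibitem{MO}
A.~Munteanu and S.~Omlor.
Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation.
In \emph{ICML}, 2024.

\bibitem{PSZZ}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification.
arXiv:2612.03239, 2026.

\bibitem{SS}
D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM J. Comput.}, 40:1913--1926, 2011.

\bibitem{Tropp}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem{Yoshida16}
Y.~Yoshida.
Nonlinear Laplacian for digraphs and its applications to network analysis.
In \emph{WSDM}, 2016.

\bibitem{Yoshida26}
Y.~Yoshida.
Beyond cut balance: Spectral sparsification of the nonlinear directed
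Laplacian.
arXiv:2609.08177, 2026.

\bibitem{Zhang}
T.~Zhang.
Covering number bounds of certain regularized linear function classes.
\emph{J. Mach. Learn. Res.}, 2:527--550, 2002.

\end{thebibliography}

\end{document}
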